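\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title{Lines and the Quantum Cohomology of Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The quantum product on a flag variety corrects the cup product by counts of
rational curves. Givental and Kim \cite{GK} predicted that the relations of
the resulting ring are the coefficients of the characteristic polynomial of a
tridiagonal matrix. Ciocan-Fontanine proved this \cite[Theorem 4]{C1} by
computing with degeneracy loci on the boundary of hyper-quot schemes; the
details are in \cite{C2}.

Several other proofs have since appeared. Kim \cite{Ki} treated every $G/B$
using the quantum Toda lattice, and Mare \cite{M} gave an algebraic version of
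his argument. The presentation is also a case of a recent theorem of Chen and
Kalashnikov \cite{CK}, which rests on the abelian/nonabelian correspondence.
The most elementary proof we know is Buch's \cite{B2}. He proves the quantum
Monk formula of \cite{FGP} directly, and the relations follow from it
combinatorially \cite[Lemma 4.2]{P}. (For other proofs of that formula, see
\cite{FW} and \cite{BM}.) To do so he determines the Schubert conditions
inherited by the kernel and the span of a curve, reduces to the multidegrees
$(0,\dots,0,1,\dots,1,0,\dots,0)$, classifies the curves of these
multidegrees, and constructs the one that meets three given Schubert varieties.

Here we show that, to obtain the relations, one only has to count lines. The
key observation is that a rational curve of total degree $|d|$ through a given
flag can move each subspace of that flag only within a family of dimension at
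most $|d|$. If such curves are to contribute to the product of a divisor with
a class from a Grassmannian, this dimension must be at least $2|d|-1$. Hence
$|d|\le 1$. The lines are the fibres of $\PP^1$-bundles, and their
contribution turns the Whitney formula into the recursion of \cite{C1}. This
proves the whole of \cite[Theorem 4]{C1}, over $\Z$. The argument uses no
Monk formula, classical or quantum, and no combinatorics of permutations, and
it never has to describe a curve other than a line. From quantum cohomology it
takes only the existence of the ring, which is needed to state the theorem and
which \cite{C1} and \cite{B2} also quote.

Several ingredients are borrowed. The space $K_j$ in the proof of Lemma 1 is
Buch's kernel, and the bound on its dimension is \cite[Lemma 1]{B1}. The idea
of making invariants vanish by such dimension estimates comes from \cite{B1},
\cite{B2} and \cite{BM}. The count of lines is well known; see \cite{LM}.
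Passing to the relations through a recursion for Chern classes follows
\cite{C1}, \cite{C3} and \cite{P}, and the last step is that of Siebert and
Tian \cite{ST}. We prove each of these where it is used. Theorem 1 below is,
as a statement, a special case of the quantum Monk formula. Our contribution
is its short proof by Lemma 1, which removes all higher degrees at once.

\section*{Notations and Statements of Results}

Let $V=\C^n$ with $n\ge2$, and let $F$ be the variety of complete flags
$U_1\subset\dots\subset U_{n-1}\subset V$. Write
$0=S_0\subset S_1\subset\dots\subset S_n=V\otimes\mathcal O_F$ for the
tautological bundles, and put $x_i=-c_1(S_i/S_{i-1})$. (Taking annihilators
identifies $F$ with the variety $F(V^*)$ of \cite{C1}. The bundle $L_i$ there
becomes $S_i^*$, and the classes $x_i$ agree.) For $1\le r\le n-1$, let $G_r$
be the Grassmannian of $r$-planes in $V$ and $p_r:F\to G_r$ the projection.
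Cohomology has integer coefficients and is graded by complex codimension. We
use three classical results.

\medskip
\noindent\textbf{Facts: 1.} (See \cite[Chapters 9 and 10]{F}.) The classes of
Schubert varieties form bases of $H^*(F)$ and $H^*(G_r)$, and the preimage of
a Schubert variety under $p_r$ is a Schubert variety. Given a flag
$W_\bullet$, the $U\in G_r$ for which $j\mapsto\dim(U\cap W_j)$ jumps at
$i_1<\dots<i_r$ form a Schubert cell of dimension $\sum_a(i_a-a)$.

\smallskip
\noindent\textbf{2.} (Borel \cite{Bo}.) If $R_k(n)$ is the $k$th elementary
symmetric polynomial in $x_1,\dots,x_n$, then
$H^*(F)=\Z[x_1,\dots,x_n]/(R_1(n),\dots,R_n(n))$.

\smallskip
\noindent\textbf{3.} (Kleiman \cite{Kl}.) Let $Y$ and $Z$ be closed
subvarieties of a complex projective variety $X$ on which a connected
algebraic group acts transitively. A general translate of $Z$ misses $Y$ if
$\operatorname{codim}Z>\dim Y$, and meets $Y$ in exactly $\int_X[Y][Z]$ points
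if $\operatorname{codim}Z=\dim Y$.
\medskip

A map $f:\PP^1\to F$ has multidegree $d=(d_1,\dots,d_{n-1})$, where
$d_i=\deg f^*S_i^*\ge0$. Put $|d|=\sum d_i$. Let $A,B,C\subset F$ be Schubert
varieties with classes $\alpha,\beta,\gamma$. If their codimensions add up to
$\dim F+2|d|$, the \emph{Gromov--Witten invariant}
$\langle\alpha,\beta,\gamma\rangle_d$ is the number of maps of multidegree $d$
that send $0,1,\infty$ into general translates of $A,B,C$ respectively.
Otherwise it is zero. It is extended to all classes by linearity.

\medskip
\noindent\textbf{Definition.} Let $\Z[q]=\Z[q_1,\dots,q_{n-1}]$, with
$\deg q_i=2$. The \emph{quantum product} on $QH^*(F)=H^*(F)\otimes\Z[q]$ is the
$\Z[q]$-bilinear product given by
\[
\alpha*\beta=\sum_d q^d\,(\alpha*\beta)_d,\qquad
\int_F(\alpha*\beta)_d\,\gamma=\langle\alpha,\beta,\gamma\rangle_d
\quad\text{for all }\gamma\in H^*(F).
\]

The existence theorem for quantum cohomology (\cite{RT}; see also \cite{FP})
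says that this makes $QH^*(F)$ a commutative, associative, graded ring with
unit $1$, in which $(\alpha*\beta)_0$ is the cup product $\alpha\beta$.
Evaluating polynomials with the product $*$ therefore gives a homomorphism
\[
m_q:\Z[x_1,\dots,x_n,q_1,\dots,q_{n-1}]\longrightarrow QH^*(F).
\]
Let $I$ be its kernel. After tensoring with $\C$ these are the map $m_q$ and
the ideal $I$ of \cite{C1}, where the map is defined by invariants with more
marked points and its multiplicativity is quoted from \cite{RT}.

The first lemma limits how far a curve can move one subspace of a flag.

\begin{lemma}
Fix $r$ and $d$. As $f$ ranges over the maps of multidegree $d$, the pairs
$(p_r(f(0)),f(\infty))$ lie in a closed subset $Y\subset G_r\times F$ of
dimension at most $\dim F+|d|$.
\end{lemma}

The second counts lines. For $1\le i\le n-1$, let $e_i$ be the $i$th unit
multidegree, let $\pi_i:F\to F^{(i)}$ be the $\PP^1$-bundle that forgets
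$U_i$, and put $\partial_i=\pi_i^*\pi_{i*}$. By the projection formula,
$\partial_i$ is linear over the classes pulled back from $F^{(i)}$, and it
kills those classes. It sends a divisor class to its degree on a fibre
$\PP(U_{i+1}/U_{i-1})$. On such a fibre $S_i/S_{i-1}=\mathcal O(-1)$ and
$S_{i+1}/S_i=\mathcal O(1)$, so
\[
\partial_ix_i=1,\qquad \partial_ix_{i+1}=-1 .
\]

\begin{lemma}
For all $\alpha,\beta\in H^*(F)$ we have
$(\alpha*\beta)_{e_i}=(\partial_i\alpha)(\partial_i\beta)$.
\end{lemma}

Together the lemmas give the only quantum products we need.

\begin{theorem}
If $\alpha\in p_r^*H^*(G_r)$ and $x$ is a divisor class on $F$, then
\[
\alpha*x=\alpha x+q_r\,(\partial_r\alpha)(\partial_rx).
\]
\end{theorem}

For $0\le r\le n$, define polynomials $R^q_k(r)\in\Z[x,q]$ as follows. Set
$R^q_0(r)=1$, $R^q_1(1)=x_1$, and $R^q_k(r)=0$ if $k<0$ or $k>r$. For $r\ge2$,
set
\begin{equation}\label{rec}
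R^q_k(r)=R^q_k(r-1)+x_r\,R^q_{k-1}(r-1)+q_{r-1}\,R^q_{k-2}(r-2).
\end{equation}
Then $R^q_k(n)$ is homogeneous of degree $k$ and reduces to $R_k(n)$ at $q=0$.
The main theorem is the following.

\begin{theorem}[Givental--Kim, Ciocan-Fontanine]\leavevmode

\textup{(i)} We have $m_q(R^q_k(r))=c_k(S_r^*)$ for all $k$ and $0\le r\le n$.
In particular $R^q_k(n)\in I$ for $1\le k\le n$, so the recursion \eqref{rec}
computes the quantum deformations of the relations $R_k(n)$.

\textup{(ii)} The map $m_q$ is surjective, and
$I=(R^q_1(n),\dots,R^q_n(n))$.
\end{theorem}

\noindent\textbf{Remarks: 1.} In \cite{C1} the quantum deformation of $R_k(n)$
is $R_k(n)-R'_k(n)$, where $R'_k(n)$ is a polynomial that vanishes at $q=0$ and
represents $m_q(R_k(n))$ in the quantum ring. Such a polynomial is determined
modulo $I$, and part (i) says that $R_k(n)-R^q_k(n)$ is one. So Theorem 2,
tensored with $\C$, gives both parts of \cite[Theorem 4]{C1}. The cases $r<n$
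of (i) also recover formula (3) of that paper for the special Schubert classes.

\smallskip
\noindent\textbf{2.} By \eqref{rec}, the polynomials
$D_r=\sum_kR^q_k(r)\lambda^{r-k}$ satisfy
$D_r=(x_r+\lambda)D_{r-1}+q_{r-1}D_{r-2}$. Hence $D_n$ is the determinant of
the tridiagonal matrix with $x_i+\lambda$ on the diagonal, $q_i$ above it and
$-1$ below it. This is the form of the relations given in \cite{GK}.

\section*{Proofs}

\begin{proof}[Proof of Lemma 1]
Write $f(0)=U_\bullet$ and $f(\infty)=W_\bullet$. For $1\le j\le n-1$, let
\[
K_j=H^0(\PP^1,f^*S_j)\subset H^0(\PP^1,V\otimes\mathcal O)=V .
\]
A vector of $K_j$ lies in every fibre of $f^*S_j$, so $K_j\subset U_j\cap W_j$.
The bundle $f^*S_j$ has rank $j$ and degree $-d_j$, so $\dim K_j\ge j-d_j$ by
Riemann--Roch. Thus $K_j$ has codimension at most $d_j$ in $U_j$. Intersecting
it with the subspace $U_{\min(j,r)}=U_j\cap U_r$ of $U_j$ gives
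\begin{equation}\label{bound}
\dim(U_r\cap W_j)\ge\min(j,r)-d_j .
\end{equation}

Let $i_1<\dots<i_r$ be the jumps of $j\mapsto\dim(U_r\cap W_j)$. By Fact 1, the
dimension of the Schubert cell containing $U_r$ is the number of pairs $(a,j)$
with $1\le a\le r$ and $a\le j<i_a$. Count these pairs for each fixed $j$. There
are $\min(j,r)$ indices with $a\le j$. Since $a\le i_a$, they include the
$\dim(U_r\cap W_j)$ indices with $i_a\le j$, which must be discarded. By
\eqref{bound},
\[
\sum_{a=1}^r(i_a-a)
=\sum_{j=1}^{n-1}\bigl(\min(j,r)-\dim(U_r\cap W_j)\bigr)\le|d| .
\]
The points of $G_r\times F$ with a given jump sequence form a bundle over $F$
whose fibre is the Schubert cell. Let $Y$ be the closure of the union of the
finitely many such bundles with fibre dimension at most $|d|$.
\end{proof}

\begin{proof}[Proof of Lemma 2]
If $f$ has multidegree $e_i$, then $p_j\circ f$ is constant for $j\ne i$. So
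the maps of multidegree $e_i$ are exactly the isomorphisms of $\PP^1$ onto
fibres of $\pi_i$. Evaluation at $0,1,\infty$ identifies them with the triples
of distinct points in
\[
T=F\times_{F^{(i)}}F\times_{F^{(i)}}F\subset F^3 .
\]
These triples form a dense open subset of $T$, which is irreducible of
dimension $\dim F+2$.

Let $A,B,C$ be Schubert varieties whose codimensions add up to $\dim F+2$, with
classes $\alpha,\beta,\gamma$. By Fact 3, a general translate of
$A\times B\times C$ meets $T$ only in that open subset, and the number of
intersection points is $\int_T\alpha\times\beta\times\gamma$. Integrating along
the fibres of $T\to F^{(i)}$, we get
\[
\langle\alpha,\beta,\gamma\rangle_{e_i}
=\int_{F^{(i)}}(\pi_{i*}\alpha)(\pi_{i*}\beta)(\pi_{i*}\gamma)
=\int_F(\partial_i\alpha)(\partial_i\beta)\,\gamma .
\]
For other codimensions both ends of this equation vanish. The lemma follows by
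linearity and Poincar\'e duality.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By linearity we may assume that $\alpha$ is the class of $p_r^{-1}(A)$, for a
Schubert variety $A\subset G_r$, and that $x$ is the class of a Schubert
divisor. Suppose $|d|\ge2$, and let $C\subset F$ be a Schubert variety with
\[
\operatorname{codim}A+1+\operatorname{codim}C=\dim F+2|d| .
\]
Then $A\times C$ has codimension $\dim F+2|d|-1>\dim F+|d|$ in $G_r\times F$.
By Fact 3, a general translate of it misses the set $Y$ of Lemma 1. So no map
of multidegree $d$ sends $0$ and $\infty$ into general translates of
$p_r^{-1}(A)$ and $C$. Hence $(\alpha*x)_d=0$ for $|d|\ge2$, and Lemma 2 gives
\[
\alpha*x=\alpha x+\sum_iq_i\,(\partial_i\alpha)(\partial_ix).
\]
For $i\ne r$ the map $p_r$ factors through $\pi_i$, so $\partial_i\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
(i) Write $c_k(r)=c_k(S_r^*)$, which is zero if $k<0$ or $k>r$. The Whitney
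formula reads
\begin{equation}\label{whitney}
c_k(r)=c_k(r-1)+x_r\,c_{k-1}(r-1)\qquad(1\le r\le n).
\end{equation}
Let $1\le r\le n-1$. The bundle $S_{r-1}$ is pulled back from $F^{(r)}$ and
$\partial_rx_r=1$, so \eqref{whitney} gives $\partial_rc_k(r)=c_{k-1}(r-1)$ for
all $k$. The bundle $S_r$ is pulled back from $G_r$ and
$\partial_rx_{r+1}=-1$, so Theorem 1 gives
\[
x_{r+1}*c_{k-1}(r)=x_{r+1}\,c_{k-1}(r)-q_r\,c_{k-2}(r-1).
\]
Substituting this into \eqref{whitney} for $r+1$, we obtain
\[
c_k(r+1)=c_k(r)+x_{r+1}*c_{k-1}(r)+q_r\,c_{k-2}(r-1).
\]
By \eqref{rec}, the elements $m_q(R^q_k(r))$ satisfy the same recursion. They
agree with $c_k(r)$ for $r=0$ and $r=1$, and therefore for all $r\le n$. Since
$S_n$ is trivial, $m_q(R^q_k(n))=0$ for $k\ge1$.

(ii) Let $M=\Z[x,q]/(R^q_1(n),\dots,R^q_n(n))$. By (i), $m_q$ induces a
homomorphism $\varphi:M\to QH^*(F)$ of graded $\Z[q]$-algebras. Modulo
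$(q)=(q_1,\dots,q_{n-1})$ it is the isomorphism of Fact 2.

A nonnegatively graded $\Z[q]$-module $N$ with $N=(q)N$ is zero, because a
nonzero homogeneous element of least degree cannot lie in $(q)N$. Applied to
the cokernel, this shows that $\varphi$ is surjective. Since $QH^*(F)$ is free
over $\Z[q]$, the surjection splits. So $\ker\varphi/(q)\ker\varphi$ is the
kernel of $\varphi$ modulo $(q)$, which is zero. The same observation now gives
$\ker\varphi=0$.
\end{proof}

\end{document}
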